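\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Satz}{Proposition}
\newtheorem{Lemma}[Satz]{Lemma}
\newtheorem{Rem}[Satz]{Remark}
\newtheorem{Cor}[Satz]{Corollary}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Thm}[Satz]{Theorem}
\newtheorem{BSP}{Example}
\newenvironment{Bsp}{\begin{BSP}\normalfont}{\end{BSP}}

\newcommand{\PROOF}[1][]{\noindent\textsc{Proof#1:} }
\newcommand{\END}{\hfill$\square$\medskip}
\newcommand{\ENDCLAIM}{\hfill$\lozenge$\smallskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\mf}{\mathfrak}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{$\aleph_0$-categorical Structures:\\ Finite Presentations and Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove an analogue of Higman's embedding theorem for $\aleph_0$-categorical
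structures. Call such a structure finitely presented if it is the Fra\"\i ss\'e
limit of a class axiomatised by one universal sentence, function symbols being
allowed. A closed oligomorphic permutation group is a continuous image of the
automorphism group of a finitely presented structure if and only if its orbits
are computable. This determines the structures interpretable in finitely
presented ones. It also shows that the Bodirsky--Pinsker dichotomy conjecture
does not extend to signatures with function symbols.
\end{abstract}

\section{Introduction}

Many of the standard $\aleph_0$-categorical structures are given by a single
universal sentence. One writes down the axioms for linear orders, triangle-free
graphs, Boolean algebras or vector spaces over a finite field, and takes the
Fra\"\i ss\'e limit of the finite models. We call structures of this kind
\emph{finitely presented}. In a relational signature they are known as finitely
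bounded homogeneous structures. Bodirsky and Pinsker conjecture that the
constraint satisfaction problem of every reduct of a finitely bounded
homogeneous relational structure is in P or NP-complete, see \cite{BPP}.

Interpretability in a \emph{given} $\aleph_0$-categorical structure is well
understood. Ahlbrandt and Ziegler \cite{AZ} describe it through automorphisms,
Bodirsky and Junker \cite{BJ} treat existential and positive existential
interpretations through endomorphisms, and Bodirsky and Pinsker \cite{BP} treat
primitive positive interpretations through polymorphisms. These results do not
say which structures are interpretable in \emph{some} finitely presented
structure, that is, how much tameness a finite presentation implies. In
relational signatures there are real restrictions: the number of $n$-types is at
most exponential in a polynomial, and no infinite group is interpretable
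\cite{Mac}. On the other hand, two long-standing tameness conjectures have just
been refuted there \cite{BHK,CFKP}.

We answer the question completely for arbitrary finite signatures: the only
restriction is computability (Theorem~\ref{Th-main} and
Corollary~\ref{C-int}). For instance, a homogeneous structure in a finite
relational signature is interpretable in a finitely presented structure exactly
if its age is decidable. This parallels the theorems of Higman \cite{Hig} and of
Boone and Higman \cite{BH} on subgroups of finitely presented groups.

It follows that the constraint satisfaction problems of reducts of finitely
presented structures have arbitrarily high decidable complexity, and can be
coNP-intermediate if $\mathrm P\neq\mathrm{NP}$. Function symbols are essential
for this, and we do not settle the Bodirsky--Pinsker conjecture itself.

\section{Presentations}

\subsection{Finitely presented and effective structures}

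\textbf{Notations and conventions:}
Structures are countable. Signatures are countable and have only finitely many
function and constant symbols. A structure is \emph{homogeneous} if every
isomorphism between finitely generated substructures extends to an automorphism.
For the theorems of Fra\"\i ss\'e and of Ryll-Nardzewski see \cite{Hodges},
Chapter~7. We describe some structures with several sorts and with partial
functions. They are made one-sorted by naming the sorts by predicates and adding
a new constant $\bot$, which is the value of every undefined term.
\emph{Elementary time} means time bounded by a tower of exponentials of fixed
height.

\begin{Def}
A structure is \emph{finitely presented} if it has a finite signature, is
$\aleph_0$-categorical and homogeneous, and its universal theory is axiomatised
by one universal sentence.
\end{Def}

Such a structure has quantifier elimination, and its age is the class of finite
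models of the sentence.

\begin{Def}
A permutation group on a set $A$ is \emph{effective} if its orbits on $A^n$ can
be numbered $1,\dots,o(n)$ in such a way that $o$ is computable and, for
$\rho:\{1,\dots,m\}\to\{1,\dots,n\}$, the number of the orbit of
$(a_{\rho(1)},\dots,a_{\rho(m)})$ is computable from $n$, $\rho$ and the number
of the orbit of $(a_1,\dots,a_n)$. A structure $\mf A$ is \emph{effective} if
$\Aut(\mf A)$ is.
\end{Def}

Effective structures are $\aleph_0$-categorical. Every $\aleph_0$-categorical
structure with a decidable theory and a computable number of $n$-types is
effective.

An interpretation of $\mf A$ in $\mf N$ makes $\Aut(\mf N)$ act on $A$ by
automorphisms. We call the interpretation \emph{full} if every automorphism of
$\mf A$ arises in this way.

\begin{Satz} \label{S-easy}
If $\mf A$ is interpreted in a finitely presented structure $\mf N$, then the
group induced by $\Aut(\mf N)$ on $A$ is effective.
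\end{Satz}

\PROOF
Let $\sigma$ axiomatise the universal theory of $\mf N$. As $\mf N$ is uniformly
locally finite, for each $n$ there is a $D$ such that $\sigma$ proves that the
values of the terms of depth at most $D$ in $n$ variables are closed under all
functions. We find $D$ by searching for a proof. We can then list the models of
$\sigma$ with a distinguished generating $n$-tuple. By homogeneity they
correspond to the orbits on $N^n$. So $\mf N$ is effective.

Let $A=U/E$ with $U\subseteq N^k$. Both $U$ and $E$ are finite unions of orbits.
The orbits on $A^n$ are the images of the orbits contained in $U^n$. Two of
these have the same image if and only if they are the two projections of an
orbit on $U^n\times U^n$ whose corresponding entries are $E$-related. This is
decidable, and the maps between orbits on $A^n$ are induced by those of $\mf N$.
\END

\subsection{Amalgamation}

Call a non-empty class $\K$ of finite structures \emph{good} if
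\begin{itemize}
\item it is closed under isomorphisms and substructures and has strong
amalgamation,
\item for each $n$ it has only finitely many $n$-generated members up to
isomorphism,
\item the empty set generates the same structure in all members, the
\emph{least member} of $\K$ (which may be empty).
\end{itemize}
A good class has a homogeneous and $\aleph_0$-categorical Fra\"\i ss\'e limit.
Its signature may be changed freely as long as the members keep their universes
and their embeddings; this does not affect the automorphism group of the limit.

Suppose that every member $C$ of a class $\K'$ has a distinguished sort which
carries a member of $\K$, the \emph{base} of $C$. We say that $\K'$ \emph{lies
over} $\K$ if the base of its least member is the least member of $\K$ and the
following holds.
\begin{itemize}
\item[(A)] Let $C_1,C_2\in\K'$ intersect in a common substructure $C_0$. Let
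$Y\in\K$ contain the bases of $C_1$ and $C_2$ as substructures, and no other
element of $C_1\cup C_2$. Then some $C\in\K'$ with base $Y$ has $C_1$ and $C_2$
as substructures.
\end{itemize}
This relation between classes is transitive, and (A) transfers strong
amalgamation from $\K$ to $\K'$.

Let $\mf A$ be $\aleph_0$-categorical. We denote by $\K_0$ the good class of
finite linear orders $P$ equipped with a relation $R_O$ for every orbit $O$ of
$\Aut(\mf A)$ on tuples, such that there is a map $f:P\to A$ with
$R_O=f^{-1}[O]$ for all $O$. Such a map $f$ is called a \emph{labelling}. It
need not be injective, and it is unique up to $\Aut(\mf A)$.

\begin{Lemma} \label{L-full}
If a good class $\K$ lies over $\K_0$, then $\mf A$ has a full one-dimensional
interpretation in the limit of $\K$.
\end{Lemma}

\PROOF
Consider the members of $\K$ together with a labelling of the base, coded by one
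unary predicate for each element of $A$. They form a Fra\"\i ss\'e class. Indeed,
to amalgamate we order the union of the two bases, give it the relations induced
by the union of the labellings, and apply (A). Let $(\mf N,\pi)$ be the limit.
If $C\subseteq C'$ are in $\K$, every labelling of $C$ extends to $C'$. Hence
$\mf N$ has the extension property for $\K$ and is the limit of $\K$.

The map $\pi$ is onto $A$. The inverse images of the relations of $\mf A$,
including equality and the graphs of functions, are finite unions of relations
$R_O$. So $\pi$ is an interpretation. For $\alpha\in\Aut(\mf A)$, the structure
$(\mf N,\alpha\circ\pi)$ is homogeneous and has the same age as $(\mf N,\pi)$.
An isomorphism from the former to the latter is an automorphism of $\mf N$ which
induces $\alpha$.
\END

\section{Interpretations}

Hrushovski showed that every $\aleph_0$-categorical structure is interpretable
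in one with a finite relational signature (see \cite{Hodges}, Section~7.4, and
\cite{Iv,GJKMP} for effective and algorithmic versions). His structure is in
general not homogeneous in that signature, and the construction gives no finite
set of axioms. Finite axiomatisations by means of additional predicates go back
to Kleene and to Craig and Vaught \cite{CV}, but they do not preserve
$\aleph_0$-categoricity. We need all of these properties at once. We shall use
the following two results.

\medskip\noindent
\textbf{Theorem 1.2 in \cite{AZ}}
\textit{Let $\mf N$ be $\aleph_0$-categorical. The continuous homomorphisms
$\Aut(\mf N)\to\Aut(\mf A)$ that come from interpretations are exactly those
whose image has finitely many orbits on $A$.}

\medskip\noindent
\textbf{Fagin's theorem \cite{Fagin}}
\textit{An isomorphism-closed class of finite structures in a finite relational
signature is in NP if and only if it is defined by an existential second-order
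sentence.}

\medskip
Fix an effective structure $\mf A$ and its class $\K_0$. We construct classes
$\K_1,\K_2,\K_3$, each lying over the previous one. In $\K_1$, every tuple
generates enough elements to pay for the computation of its type. The class
$\K_2$ has a finite signature, and $\K_3$ has a single axiom. The last two steps
are instances of one construction.

\subsection{Large closures}

Fix an algorithm which on input $n$ prints $n$ and $o(n)$ in unary, followed by
the maps from orbits of $n$-tuples to orbits of their subtuples. Let $T(n)$ be
its running time. Then $T(n)\geqslant n$ and $T(n)\geqslant o(n)$.

We identify a non-empty subset $w=\{x_1<\dots<x_n\}$ of a linear order with the
word $x_1\cdots x_n$. A member of $\K_1$ is a kind of automaton which is forced
to read the word $w^{T(|w|)}$ for every $w$. It consists of the following data.
\begin{itemize}
\item A base $P\in\K_0$, whose elements are called \emph{letters}.
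\item A finite set $S$ of \emph{states} with a strict partial order $\prec$, two
subsets of \emph{start states} and \emph{end states}, a map $\ell:S\to P$, a
partial map $S\times P\to S$, $(s,x)\mapsto s\cdot x$, and a partial map
$\iota:P^3\to S$ with $\ell(\iota(u,v,x))=x$ whenever it is defined.
\item For every state, a family of non-empty sets of letters, its
\emph{histories}.
\item For every non-empty $t\subseteq S$, a subset of $\{1,\dots,|t|\}$, the
\emph{marks} of $t$.
\item For every non-empty $w\subseteq P$, a \emph{height function}
$h_w:S\to\{0,\dots,T(|w|)\}$.
\end{itemize}
The last three items are expressed by countably many relation symbols. If
$s\cdot x$ is defined we speak of a \emph{step}, and we call it \emph{forward}
if $x>\ell(s)$. A \emph{$w$-end} is an end state with history $w$. The axioms
are as follows.
\begin{itemize}
\item[(G1)] Every step satisfies $s\prec s\cdot x$ and $\ell(s\cdot x)=x$. A
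step which is not forward leads from an end state to a start state.
\item[(G2)] A start state $s$ has the history $\{\ell(s)\}$. If $w$ is a history
of $s$, then $\max w=\ell(s)$, and $w\cup\{x\}$ is a history of $s\cdot x$ for
every forward step.
\item[(G3)] If the states in $t$ have a common history $w$ with
$|w|\leqslant|t|$, then $t$ has the mark $|w|$. If $t$ has a mark $j<|t|$, and
$s\mapsto s\cdot x$ is defined, forward and injective on $t$, then $t\cdot x$
has the mark $j+1$.
\item[(G4)] A $\prec$-chain of end states with mark $j$ has at most $T(j)$
elements.
\item[(G5)] If $r\prec s$, then $h_w(r)\leqslant h_w(s)$. If $s$ is a $w$-end,
then $h_w(s)>0$, and $h_w(r)<h_w(s)$ for all $r\prec s$.
\item[(G6)] For every non-empty $w\subseteq P$ there are $u,v\in w$ such that
$\iota(u,v,y_1)\cdot y_2\cdots y_m$ is defined, where
$y_1\cdots y_m=w^{T(|w|)}$.
\end{itemize}
Axiom (G6) makes closures large, and (G5) keeps them finite. An amalgam may
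contain new paths which alternate between its two sides. The marks are there to
bound these paths.

\begin{Lemma} \label{L-growth}
$\K_1$ is good and lies over $\K_0$. The size of its $n$-generated members has a
computable bound.
\end{Lemma}

\PROOF
All axioms pass to substructures, and the least member has no letters and no
states. An $n$-generated member has at most $n$ letters, and each of its states
is reached by a path of steps from one of at most $n+n^3$ states. A path has
fewer than $n$ forward steps in a row. By (G1) and (G2), every non-forward step
on it, except possibly the first, leaves a $w$-end for some $w$. By (G5) each
$w$ occurs at most $T(|w|)$ times. This gives the computable bound. There are
only finitely many members of each size, so it remains to prove (A).

Let $C_0,C_1,C_2,Y$ be as in (A), and let $P_i$ and $S_i$ be the letters and
states of $C_i$.

\smallskip
\emph{Amalgamation without $\iota$ and (G6).}
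Take the letters $Y$ and the states $S_1\cup S_2$. The start states, the end
states, $\ell$ and the steps are those of $C_1$ and $C_2$, and $\prec$ is the
transitive closure of the two orders. It induces the given orders, and every
further comparison passes through a state of $S_0$. So (G1) holds. Call a set of
letters or of states \emph{pure} if it is contained in $C_1$ or in $C_2$. Since
$C_0$ is a substructure of both sides, we have:
\begin{itemize}
\item[($*$)] Let $s\in S_i$ and let $s\cdot x$ be defined. If $x\in P_i$, this is
a step of $C_i$. Otherwise $s\in S_0$, and it is a step of $C_{3-i}$.
\end{itemize}

A pure set $w$ is declared a history of $s$ if it is one in $C_1$ or in $C_2$.
If $w=x_1\cdots x_m$ is not pure, let $w'=x_1\cdots x_k$ be its longest pure
prefix. Declare $w$ a history of $s$ if $k\geqslant1$ and
$s=r\cdot x_{k+1}\cdots x_m$ for some $r$ with history $w'$. This leaves the
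histories inside each $C_i$ unchanged. For (G2), only forward steps with
$w\cup\{x\}$ pure need an argument. Let $w$ be a history of $s$ in $C_i$. If
$x\in P_i$, use ($*$) and (G2) in $C_i$. Otherwise $w\subseteq P_0$ and
$s\in S_0$, and we use (G2) in $C_{3-i}$.

A pure set of states keeps its marks. Any other set $t$ receives the mark
$j\leqslant|t|$ if and only if its states have a common history of size $j$.

\smallskip
\textsc{Claim:} If the states in a non-empty set $t$ have a common history
$w\not\subseteq P_0$, then $t$ is pure. If moreover $|w|\leqslant|t|$, then $t$
has the mark $|w|$.

\PROOF[ of the Claim]
If $w\subseteq P_i$, all these histories come from $C_i$, and (G3) applies there.
Otherwise let $w'=x_1\cdots x_k$ be as above. For each $s\in t$ choose a state
$r_s$ with history $w'$ and $s=r_s\cdot x_{k+1}\cdots x_m$. These states are
distinct. The letter $x_{k+1}$ occurs in a step and so lies in $P_1\cup P_2$;
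hence $w'\not\subseteq P_0$ by the maximality of $k$. By the first case,
$t'=\{r_s\mid s\in t\}$ is pure, and it has the mark $k$ if $k\leqslant|t|$. Now
apply $x_{k+1},\dots,x_m$ to $t'$ in turn. Each of these maps is injective and
forward, and by ($*$) each takes place inside one $C_i$. So all the images are
pure, and if $m\leqslant|t|$ the mark rises from $k$ to $m$.
\ENDCLAIM

The Claim gives the first part of (G3) for $w\not\subseteq P_0$. For
$w\subseteq P_0$ this part is inherited if $t$ is pure, and holds by definition
otherwise. The second part of (G3) is inherited for pure $t$, by ($*$). If $t$
is not pure, its mark comes from a common history $w$. Then $w\cup\{x\}$ is a
common history for $t\cdot x$, and the first part applies.

We define the heights in three cases.
\begin{itemize}
\item If $w\subseteq P_0$, take the union of the two given functions. Then (G5)
holds because new comparisons pass through $S_0$.
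\item If $w\subseteq P_i$ and $w\not\subseteq P_0$, all $w$-ends lie in $S_i$.
For $s\notin S_i$ put $h_w(s)=\max\{h_w(r)\mid r\in S_i,\ r\prec s\}$, where
$\max\emptyset=0$. Then (G5) follows from (G5) in $C_i$ and the transitivity
of~$\prec$.
\item If $w$ is not pure, let $h_w(s)$ be the largest size of a chain of
$w$-ends $\preceq s$. Then (G5) is clear, but we have to check the bound
$T(|w|)$. A chain of $T(|w|)+1$ many $w$-ends has more than $|w|$ elements. By
the Claim it is pure and has the mark $|w|$, contradicting (G4) in $C_1$
or~$C_2$.
\end{itemize}
Finally, (G4) is inherited for pure chains. Any other chain of end states with
mark $j$ consists of $w$-ends for some $w$ of size $j$, so (G5) bounds its size
by $T(j)$.

\smallskip
\emph{A standard structure over $Y$.}
Its states are the non-empty prefixes of the words $w^{T(|w|)}$ with
$\emptyset\neq w\subseteq Y$. The order is the proper prefix order, $\ell$ gives
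the last letter, and $s\cdot x$ is the concatenation whenever this is a state.
The only history of $s$ is its longest strictly increasing suffix, and $s$ is a
start state if this suffix has length one. The end states are the words $w^i$
with $1\leqslant i\leqslant T(|w|)$; thus these are exactly the $w$-ends. The
marks of $t$ are the sizes $\leqslant|t|$ of its common histories, and $h_w(s)$
counts the $w$-ends $\preceq s$. A non-forward step can only leave a word $w^i$,
and (G1)--(G5) follow directly.

\smallskip
\emph{Adding $\iota$.}
By the first part of the proof, amalgamate the amalgam of $C_1$ and $C_2$ with a
new copy of the standard structure, over the structure with letters $Y$ and no
states. Define $\iota$ on $P_i^3$ as in $C_i$. If $\{u,v\}$ is not pure, let
$\iota(u,v,x)$ be the one-letter word $x$ in the standard structure. Elsewhere
$\iota$ is undefined. Both $C_i$ remain substructures. Axiom (G6) is inherited
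for pure $w$. Every other $w$ contains elements $u,v$, possibly equal, with
$\{u,v\}$ not pure, and these witness (G6).
\END

A \emph{set relation} on a structure is a relation between non-empty finite
subsets of its universe. It stands for the countable family of ordinary
relations between enumerations of these subsets.

\begin{Lemma} \label{L-code}
The signature of $\K_1$ can be replaced by finitely many ordinary symbols and
four set relations, in such a way that membership in $\K_1$ is decidable in
elementary time.
\end{Lemma}

\PROOF
For non-empty $w\subseteq P$, take the lexicographically least pair $(u,v)$ as
in (G6), and let $z_i(w)$, for $1\leqslant i\leqslant T(|w|)$, be the $i$th state
on the resulting path. These states are distinct by (G1), and they depend only
on the substructure generated by $w$. Keep the two sorts, the two orders, the
start and end states and the functions. Replace the remaining data by the set
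relations consisting of
\begin{itemize}
\item the pairs $(w,\{z_i(w)\})$, where $i$ is the number of the orbit $O$ such
that $R_O$ holds for the increasing enumeration of $w$;
\item the pairs $(\{s\},w)$, where $w$ is a history of $s$;
\item the pairs $(t,t')$, where $t'\subseteq t$ and $|t'|$ is a mark of $t$;
\item the triples $(\{s\},w,\{z_i(w)\})$, where $i=h_w(s)>0$.
\end{itemize}
The old and the new data determine each other, compatibly with substructures.

Given a structure of size $m$ in the new signature, run the algorithm defining
$T$ for $m$ steps on each of the inputs $1,\dots,|P|$. If one of the runs does
not stop, reject, because (G1) and (G6) imply $T(|w|)\leqslant m$ for all $w$.
Otherwise we know the values $T(|w|)$ and the maps between the relevant orbits.
We check (G1) and (G6), decode the data, check that the orbit of each $w$ is the
projection of the orbit of $P$, and check the other axioms by exhaustive search.
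For (G4) it suffices to run the algorithm for $|t|$ steps.
\END

\subsection{Coding finite sets}

We want a universal sentence to speak about arbitrary finite subsets of the
base. These cannot simply be added as elements, because their cardinalities
would give infinitely many types. Instead, every pair of base elements gets its
own coding of sets. This coding is only required to be correct on the sets in
which that pair is maximal for some preorder. In an amalgam the new pairs are
put on top, so the old codings never have to be reconciled.

Let $\K$ be a good class of non-empty structures, and let $d\geqslant1$. For a
finite set $X$ put $V_0(X)=X$ and $V_{j+1}(X)=\mathcal P(V_j(X))$. Let $V(X)$ be
the structure with the disjoint sorts $V_0(X),\dots,V_d(X)$, in which each
$V_{j+1}(X)$ is an $\mathbb F_2$-vector space under symmetric difference, and
with the maps $z\mapsto\{z\}$ from $V_j(X)$ to $V_{j+1}(X)$. A subset
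$Z\subseteq X$ generates the substructure $V(Z)$.

A \emph{decoration} expands the structures $V(X)$, for $X\in\K$, by finitely
many relations, in such a way that every embedding $X\to X'$ in $\K$ induces an
embedding $V(X)\to V(X')$. Fix a decoration, and a universal sentence
$\varphi=\forall z_1\dots z_r\,\psi$ with $r\geqslant2$ which holds in all the
decorated structures $V(X)$.

A member $C$ of the class $\K^*$ consists of a base $V_0=X\in\K$, finite
$\mathbb F_2$-vector spaces $V_1,\dots,V_d$, a total preorder $\sqsubseteq$ on
$X^2$, and, for every $p\in X^2$,
\begin{itemize}
\item maps $V_j\to V_{j+1}$ and relations which expand $(V_0,\dots,V_d)$ to a
structure $C_p$ in the signature of the decorated $V(X)$,
\item an $r$-ary relation $G_p$ on $V_0\cup\dots\cup V_d$.
\end{itemize}
The entries of $p$ are two additional arguments, so only finitely many new
symbols are needed. A set $Z$ is \emph{$p$-guarded} if $Z^r\subseteq G_p$. We say
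that $p$ \emph{covers} $Z\subseteq X$ if $p\in Z^2$ and $q\sqsubseteq p$ for all
$q\in Z^2$. Every non-empty finite $Z\subseteq X$ is covered by some pair. The
axioms are as follows.
\begin{itemize}
\item[(H1)] A set covered by $p$ is $p$-guarded.
\item[(H2)] If $Z$ is $p$-guarded, then so is $Z\cup\{f(\bar z)\}$, for every
function or constant $f$ of $C_p$ and all $\bar z$ from $Z$ of the right sorts.
\item[(H3)] $C_p\models\psi(\bar z)$ for all $\bar z\in G_p$ of the right sorts.
\item[(H4)] If $p$ covers $Z$, then the identity on $Z$ extends to an embedding
into $C_p$ of the decorated substructure $V(Z)$ of $V(X)$.
\end{itemize}
The \emph{plain} structure over $X$ has $C_p=V(X)$ for all $p$, all pairs
equivalent and all tuples in $G_p$. It satisfies these axioms. We finally
require:
\begin{itemize}
\item[(H5)] The empty set generates the plain structure over the least member
of~$\K$.
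\end{itemize}

\begin{Lemma} \label{L-star}
$\K^*$ is good and lies over $\K$. If the size of the $n$-generated members of
$\K$ has a computable bound, then the same is true of $\K^*$.
\end{Lemma}

\PROOF
The axioms pass to substructures. In an $n$-generated member the base $X$ is
generated by at most $n$ elements, and $\dim V_{j+1}\leqslant n+|X|^2|V_j|$. So
only (A) remains to be proved.

Let $C_0,C_1,C_2,Y$ be as in (A), and let $X_i$ be the base of $C_i$. Call the
pairs in $X_1^2\cup X_2^2$ \emph{old} and the other pairs in $Y^2$ \emph{new}.
Amalgamate the two preorders to a total preorder on the old pairs, and put all
new pairs into one class strictly above them. For $j\geqslant1$ let
$$V_j=\bigl(V_j^{C_1}\oplus_{V_j^{C_0}}V_j^{C_2}\bigr)\oplus V_j(Y).$$
Inside the resulting universe, $C_1$ and $C_2$ still intersect in $C_0$.

For a new pair $p$, the maps and relations of $C_p$ are those of the copy of
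$V(Y)$ formed by $Y$ and the second summands, and $G_p$ consists of all
$r$-tuples from this copy. For an old pair $p$, the maps, the relations and $G_p$
are the unions of those in the structures $C_i$ containing $p$. All values of
maps that are still undefined are set to $0$. Then $C_1$ and $C_2$ are
substructures, and (H5) holds.

If $p$ is new, the $p$-guarded sets are the subsets of the copy of $V(Y)$. This
copy is a substructure of $C_p$, contains $Y$ and satisfies $\varphi$. So
(H1)--(H4) hold for~$p$.

Let $p$ be old. Every tuple in $G_p$ lies in some $C_i$ that contains $p$. As
$r\geqslant2$, the same is true of every $p$-guarded set. If $p$ covers $Z$, then
all pairs from $Z$ are old. Hence $Z$ lies in one $X_i$, and so does $p$. Thus
every instance of (H1)--(H4) for $p$ is an instance in $C_1$ or in $C_2$.
\END

\subsection{A finite signature}

\begin{Satz} \label{S-sig}
There is a good class $\K_2$ in a finite signature which lies over $\K_0$, whose
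membership problem is decidable in elementary time, and whose $n$-generated
members have size at most $b(n)$ for a computable function $b$.
\end{Satz}

\PROOF
Apply Lemma~\ref{L-star} to $\K_1$, regarded as one-sorted, with $d=1$ and a
trivial $\varphi$. Decorate $V_1(X)$ by the four set relations of
Lemma~\ref{L-code}. In a member of $\K_1^*$, choose a pair $p$ covering the whole
base. By (H4), the set relations of the base can be read off from $C_p$. So the
member is determined by its reduct without these set relations. Since this also
applies to all substructures, the reducts have the same embeddings as the full
structures. Let $\K_2$ be the class of these reducts. Its signature is finite.

To decide membership in $\K_2$, read off the set relations, test the base by
Lemma~\ref{L-code}, and test the remaining conditions by exhaustive search.
\END

\subsection{A single axiom}

\begin{Satz} \label{S-ax}
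There is a good class $\K_3$ lying over $\K_2$ whose limit is finitely presented.
\end{Satz}

\PROOF
Let $L$ be the finite one-sorted signature of $\K_2$. A finite subset $Z$ of an
$L$-structure inherits the relations and the graphs of the functions. Call a
non-empty such $Z$ \emph{bad} if
\begin{itemize}
\item it is a substructure and not a member of $\K_2$, or
\item for some $n\leqslant|Z|$, the computation of $b(n)$ stops within $|Z|$
steps, and some $n$ elements generate more than $b(n)$ elements inside $Z$.
\end{itemize}
Badness is decidable in elementary time. Members of $\K_2$ have no bad subsets.
Conversely, if an $L$-structure has no bad subset, then its finitely generated
substructures are finite by the second clause, and they belong to $\K_2$ by the
first.

A formula about $V(X)$ is \emph{bounded} if it is built from equality, $\in$,
and the relations and graphs of $L$ on $V_0$, by Boolean connectives and
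quantifiers $\forall z\in s$. For $Z\subseteq X$, a bounded formula with
parameters in $V(Z)$ has the same truth value in $V(Z)$ and in $V(X)$.

\smallskip
\textsc{Claim:} There are $d$ and a bounded formula $\theta(s_1,\dots,s_d)$ such
that a finite subset $X$ of an $L$-structure has a bad subset if and only if
$V(X)\models\exists\bar s\,\theta$.

\PROOF[ of the Claim]
For a large enough fixed $e$, badness of $Z$ is decidable in time polynomial in
$|V_e(Z)|$. By Fagin's theorem it is expressed by a second-order sentence about
$V_0(Z),\dots,V_e(Z)$ with $\in$ and the relations on $Z$. Relations between
these sorts can be coded by elements of higher sorts, using iterated singletons
and Kuratowski pairs. So for some $d$, badness is expressed by a first-order
sentence $\beta$ about $V_0(Z),\dots,V_{d-1}(Z)$.

Let $s_j$ be a variable of sort $V_j$. Let $\theta$ say that $s_1\neq\emptyset$,
that $s_{j+1}=\mathcal P(s_j)$ for $1\leqslant j<d$, and that $\beta$ holds when
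the quantifiers over $V_j$ are restricted to $s_{j+1}$. The condition
$s_{j+1}=\mathcal P(s_j)$ is bounded. It says that all members of $s_{j+1}$ are
subsets of $s_j$, that one of them is empty, and that for all $a\in s_{j+1}$ and
$z\in s_j$ one of them equals $a\cup\{z\}$.
\ENDCLAIM

Decorate $V(X)$ by $\in$, by the relations and graphs of $L$, and by a relation
$R_\chi$ for the truth set of every subformula $\chi$ of $\theta$. For every
subformula $\chi(\bar y)=\forall z\in y_1\,\chi'(z,\bar y)$ add also the relation
$U_\chi(s,\bar y)$ defined by $\forall z\in s\,\chi'(z,\bar y)$, where $s$ is a
new variable. All these relations are given by bounded formulae, so this is a
decoration. Let $\varphi$ be the universal closure of the conjunction of the
following formulae.
\begin{enumerate}
\item $z\notin0$, \quad $z\in\{y\}\leftrightarrow z=y$, \quad
$z\in s+t\leftrightarrow\neg(z\in s\leftrightarrow z\in t)$, \quad for all sorts.
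\item $R_\chi\leftrightarrow\chi$ for atomic $\chi$, and the clauses expressing
that $\chi\mapsto R_\chi$ respects the Boolean connectives.
\item For $\chi(\bar y)=\forall z\in y_1\,\chi'(z,\bar y)$:
\begin{gather*}
R_\chi(\bar y)\leftrightarrow U_\chi(y_1,\bar y),\qquad
U_\chi(0,\bar y),\qquad
R_{\chi'}(z,\bar y)\to U_\chi(\{z\},\bar y),\\
U_\chi(s,\bar y)\wedge U_\chi(t,\bar y)\to U_\chi(s+t,\bar y),\qquad
U_\chi(s,\bar y)\wedge z\in s\to R_{\chi'}(z,\bar y).
\end{gather*}
\item $\neg R_\theta(\bar s)$.
\end{enumerate}
Then $V(X)\models\varphi$ for all $X\in\K_2$. Let $\K_3=\K_2^*$ for these data,
and let $\mf N$ be its limit. By Lemma~\ref{L-star} it only remains to
axiomatise the universal theory of $\mf N$.

\smallskip
\textsc{Claim:} Let $W$ be a model of $\varphi$ whose sorts $W_1,\dots,W_d$ are
$\mathbb F_2$-vector spaces and which is generated by its finite sort $W_0=Z$.
Then $W$ is isomorphic over $Z$ to $V(Z)$, decorated according to the
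$L$-relations that $W$ gives to $Z$.

\PROOF[ of the Claim]
The space $W_{j+1}$ is spanned by the elements $\{z\}$ with $z\in W_j$. By~(1),
the map $s\mapsto\{z\in W_j\mid z\in s\}$ is linear and sends this spanning
family to the standard basis of $\mathcal P(W_j)$. It is therefore bijective.
This identifies $W$ with $V(Z)$, including $\in$. We show by induction on $\chi$
that $R_\chi$ is the truth set of $\chi$. Only the quantifier step needs an
argument. If $U_\chi(s,\bar y)$ holds, then all members of $s$ satisfy $\chi'$,
by the last clause of~(3). The converse follows from the three clauses before
it, because $s$ is the sum of the singletons of its members.
\ENDCLAIM

Let $\sigma$ be a universal sentence which says the following.
\begin{itemize}
\item The symbols respect the sorts, $V_0$ is an $L$-structure,
$V_1,\dots,V_d$ are $\mathbb F_2$-vector spaces, and $\sqsubseteq$ is a total
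preorder.
\item (H1), (H2), (H3) and (H5) hold.
\item On every set covered by $p$, the relations of $C_p$ that stand for the
relations and graphs of $L$ agree with those of $V_0$.
\end{itemize}
One sentence suffices. It is enough to state (H1) for $|Z|\leqslant r+2$ and
(H2) for $|Z|\leqslant r+1$. The last item is needed only for sets consisting of
the entries of $p$ and of one tuple, and (H5) is a quantifier-free sentence.
Every member of $\K_3$ satisfies $\sigma$, the last item by (H4). Hence
$\mf N\models\sigma$.

Conversely, let $D\models\sigma$. Let $Z$ be a non-empty finite subset of its
base, and let $p$ be any pair covering $Z$. Let $W$ be the substructure of $D_p$
generated by $Z$. It is $p$-guarded by (H1) and (H2), so it satisfies $\varphi$
by (H3). By the second Claim and the last item of $\sigma$, it is $V(Z)$ with its
true decoration. By (4) and the first Claim, $Z$ is not bad.

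Thus all finitely generated substructures of the base of $D$ lie in $\K_2$. It
follows that the finitely generated substructures of $D$ are finite. The
isomorphisms $V(Z)\cong W$ just found show that they satisfy (H4). So they belong
to $\K_3$ and embed into $\mf N$. Therefore $D$ satisfies the universal theory of
$\mf N$.
\END

\subsection{The characterisation}

\begin{Thm} \label{Th-main}
For an $\aleph_0$-categorical structure $\mf A$ the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\mf A$ is effective.
\item[\textup{(b)}] $\mf A$ has a full interpretation in a finitely presented
structure.
\item[\textup{(c)}] There are a finitely presented structure $\mf N$ and a
continuous surjective homomorphism $\Aut(\mf N)\to\Aut(\mf A)$.
\end{itemize}
The interpretation in \textup{(b)} can be chosen one-dimensional.
\end{Thm}

\PROOF
``(a)$\Longrightarrow$(b)'': By Propositions~\ref{S-sig} and~\ref{S-ax}, the good
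class $\K_3$ lies over $\K_0$ and has a finitely presented limit. Apply
Lemma~\ref{L-full}.

``(b)$\Longrightarrow$(a)'' is Proposition~\ref{S-easy}, and
``(b)$\Longleftrightarrow$(c)'' follows from Theorem~1.2 in \cite{AZ}.
\END

\begin{Cor} \label{C-int}
A structure $\mf B$ is interpretable in a finitely presented structure if and
only if it has an effective expansion. If its signature is finite, the
interpretation can then be chosen one-dimensional and given by atomic formulae.
A homogeneous structure in a finite relational signature is interpretable in a
finitely presented structure if and only if its age is decidable.
\end{Cor}

\PROOF
If $\mf B$ is interpreted in a finitely presented $\mf N$, expand it by the
orbits of the group induced by $\Aut(\mf N)$. These are also the orbits of the
automorphism group of the expansion, which is therefore effective by
Proposition~\ref{S-easy}. The converse follows from Theorem~\ref{Th-main}. If the
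signature of $\mf B$ is finite, the interpretation uses finitely many definable
relations of $\mf N$. They are quantifier-free definable, so $\mf N$ remains
finitely presented when we name them.

For the last statement, the orbits of a homogeneous structure in a finite
relational signature can be computed from its age. Conversely, finitely many
unions of orbits of an effective group form a structure with decidable age.
\END

\begin{Rem}
Because of quantifier elimination, every interpretation in a finitely presented
structure is existential, also after functions are replaced by their graphs. By
the characterisation of existential interpretations in \cite{BJ}, a structure
$\mf B$ therefore has an effective expansion if and only if there are a finitely
presented $\mf N$ and a continuous monoid homomorphism
$\Emb(\mf N)\to\End(\mf B)$ such that finitely many orbits of its image
cover $B$. Here $\Emb$ and $\End$ denote the monoids of self-embeddings and of
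endomorphisms.
\end{Rem}

\section{Examples}

For a structure $\mf B$ in a finite relational signature, $\CSP(\mf B)$ is the
class of finite structures that have a homomorphism to $\mf B$. Suppose that
$\mf B$ has an effective expansion, and let $\pi$ be a one-dimensional
interpretation of $\mf B$ in a finitely presented $\mf N$. The inverse images of
the relations of $\mf B$ form a reduct of $\mf N$. Any extension of $\pi$ to $N$
is a homomorphism from this reduct to $\mf B$, and any section of $\pi$ is a
homomorphism in the other direction. So $\CSP(\mf B)$ is the constraint
satisfaction problem of a reduct of a finitely presented structure. We apply this
to templates of the kind used by Bodirsky and Grohe \cite{BG} and by Gillibert
et al.\ \cite{GJKMP}.

\begin{Bsp} \label{B-hard}
Every decidable problem reduces in polynomial time to the constraint
satisfaction problem of a reduct of a finitely presented structure.

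Let $\Lambda$ be a decidable set of non-empty binary words. For a word $w$ of
length $n$, let $F_w$ be the structure on $\{1,\dots,n\}$ with the strict order
$E$, the successor relation, predicates for the first and the last position, and
a predicate for each of the two letters. There is a homomorphism $F_v\to F_w$
only if $v=w$. Let $\mathcal C$ be the class of finite structures in which $E$ is
irreflexive and which receive no homomorphism from any $F_w$ with
$w\notin\Lambda$. Any two points in the image of such a homomorphism are related
by $E$, so $\mathcal C$ has free amalgamation. Its limit $\mf B$ has a decidable
age, so Corollary~\ref{C-int} applies. Moreover $\CSP(\mf B)=\mathcal C$, and
$w\in\Lambda$ if and only if $F_w\in\CSP(\mf B)$. If $\Lambda\notin\mathrm{NP}$,
this problem is neither in P nor NP-complete.

The hardness is not due to a lack of polymorphisms. The age of $\mf B^2$ is
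contained in $\mathcal C$, so there is an embedding $f:\mf B^2\to\mf B$.
Amalgamate two copies of $\mf B$ freely along the embeddings $f(x,y)$ and
$f(y,x)$, and embed the result into $\mf B$. This gives self-embeddings
$e_1,e_2$ with $e_1(f(x,y))=e_2(f(y,x))$, an identity which projections do not
satisfy.\END
\end{Bsp}

\begin{Bsp}
Assume $\mathrm P\neq\mathrm{NP}$. Bodirsky and Grohe \cite{BG} construct a
homogeneous digraph, defined by forbidding a set of tournaments, whose constraint
satisfaction problem is in coNP but neither in P nor coNP-complete. Its age is
decidable. Hence the same problem arises from a reduct of a finitely presented
structure.\END
\end{Bsp}

The last example shows that function symbols cannot be avoided in
Theorem~\ref{Th-main}, and that closures as large as those of
Lemma~\ref{L-growth} are necessary.

\begin{Bsp}
Let $g$ be computable. Take $g(n)$ relation symbols of each arity $n$, and
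consider all finite structures in which relations hold only on tuples without
repetitions. Their limit is effective and has at least $2^{g(n)}$ orbits on
$n$-tuples. So some finitely presented structure has at least $2^{g(n)}$ orbits
on $n$-tuples. On the other hand, suppose that the $n$-generated substructures of
a homogeneous structure in a finite signature have at most $m\geqslant n$
elements. Then the number of its orbits on $n$-tuples is at most exponential in
a polynomial in $m$. Thus no single computable function bounds the growth of
closures in all finitely presented structures, although each of them has a
computable bound.\END
\end{Bsp}

\section{Concluding remarks}

We have determined what can be interpreted in finitely presented
$\aleph_0$-categorical structures:
\begin{itemize}
\item The closed oligomorphic groups which are continuous images of their
automorphism groups are exactly the effective ones.
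\item The structures interpretable in them are exactly the reducts of effective
structures. For finite signatures it makes no difference whether first-order,
existential or primitive positive interpretations are meant.
\end{itemize}

Hence any property of finitely presented structures that is inherited under
interpretations already holds for all effective structures. In particular, a
proof of the Bodirsky--Pinsker conjecture cannot rest on
$\aleph_0$-categoricity, homogeneity and a finite universal axiomatisation alone.
It has to use the absence of function symbols.

In a relational signature, an instance with $n$ variables has a solution with at
most $n$ elements which can be checked in polynomial time. Our structures have
much larger closures, and their constraint satisfaction problems need not be in
NP. Bodirsky, Bradley-Williams, Hrushovski and Spiess \cite{BBHS} ask for an
$\aleph_0$-categorical structure with an NP-intermediate constraint satisfaction
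problem. By Corollary~\ref{C-int}, any effective example gives one which is a
reduct of a finitely presented structure.

Between the relational and the general case lie the finitely presented
structures whose $n$-generated substructures have polynomial size, such as the
generic meet-tree. The constraint satisfaction problems of their reducts are in
NP. Our construction does not apply to them, and we do not know which structures
they interpret.

\end{document}
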